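\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Minimal resolutions of points on curves of degree below $2r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the last two rows of the Betti diagram of a large general set of points on every smooth linearly normal curve of genus $g$ and degree $d\geq 2g$, in arbitrary characteristic. They depend only on $g$, $d$ and the number of points. For linearly normal curves in $\PP^r$ this removes the restriction $d\geq 2r$ from the description of these rows due to Farkas and Larson, and it shows exactly when, and by how much, the Minimal Resolution property fails. For a general curve of degree $d<2r$ that need not be linearly normal, we prove the Minimal Resolution property for all large numbers of points outside at most $g(2r-d-1)$ residue classes modulo $d$.
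\end{abstract}

\maketitle

\section{Introduction}

The Betti diagram of a large general set of points on a projective variety consists of the Betti diagram of the variety and two further rows. On a general curve these rows are known in a wide range, where they are as small as possible. This paper computes them for all linearly normal curves in the complementary range, where they are usually larger.

Let $k$ be an algebraically closed field of any characteristic and put $S:=k[x_0,\ldots,x_r]$. For a subscheme $Z\subseteq \PP^r$ we write $b_{p,j}(Z):=\dim_k \mathrm{Tor}_p^S(S/I_Z,k)_{p+j}$. Let $C\subseteq \PP^r$ be a smooth nondegenerate curve of genus $g\geq 1$ and degree $d$. Throughout, $\Gamma\subseteq C$ is a general set of $\gamma\geq \max\{g,\ d\cdot\reg(C)+1-g\}$ points, and
\begin{equation}\label{eq:ua}
u:=1+\Bigl\lfloor\frac{\gamma+g-1}{d}\Bigr\rfloor,\qquad a:=ud+1-g-\gamma\in\{1,\ldots,d\}.
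\end{equation}
Specifying $a$ is the same as specifying the residue class of $\gamma$ modulo $d$. The two further rows have indices $u-1$ and $u$, see \cite{Mus}, \cite{FMP}. The \emph{Minimal Resolution property} (MRP) holds for $\Gamma$ if
\[
b_{p+1,u-1}(\Gamma)\cdot b_{p,u}(\Gamma)=0\quad\text{for all } p\geq 0,
\]
and it holds for $C$ if this is so for every $\gamma$ as above. The difference of the two factors is known, so MRP determines both rows.

Farkas, Musta\c{t}\u{a} and Popa \cite{FMP} proved MRP for all canonical curves. Beauville \cite{B} deduced it for a general line bundle of degree $2g$ on a non-hyperelliptic complex curve. Improving on \cite{AFO}, Farkas and Larson \cite[Theorem 1.1]{FL} proved it for a general Brill--Noether curve of degree $d\geq 2r$, that is, for a general point of the component of the space of pairs $(C,g^r_d)$ dominating $\mathcal{M}_g$. Below $2r$ the property often fails. This was shown for linearly normal curves in \cite[Theorem 2.2]{FMP} and \cite{Sch}, following \cite{P}, and it fails whenever $(2r-d)g\geq r$ by \cite[\S 1]{FL}. These results exhibit unexpected syzygies but do not count them.

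By Clifford's theorem, a linearly normal curve satisfies $d<2r$ precisely when $d>2g$. Our main result covers this entire range, with no generality assumption on the curve or on its embedding. We write $x_+:=\max\{x,0\}$.

\begin{thm}\label{thm:main}
Let $C\subseteq \PP^r$ be any smooth linearly normal curve of genus $g\geq 1$ and degree $d\geq 2g$. Then for all $p\geq 0$
\begin{align*}
b_{p+1,u-1}(\Gamma)&=\sum_{l=0}^g\binom{g}{l}\binom{d-2g}{p-l}\,(a-p-l)_+,\\
b_{p,u}(\Gamma)&=\sum_{l=0}^g\binom{g}{l}\binom{d-2g}{p-l}\,(p+l-a)_+.
\end{align*}
\end{thm}

Together with \cite[Theorem 1.1]{FL}, this determines the two rows for linearly normal general Brill--Noether curves of all degrees. It also tells us for which numbers of points the expected resolution occurs.

\begin{cor}\label{cor:fail}
In the setting of Theorem \ref{thm:main}, MRP holds for $C$ if $g=1$ or $d\leq 2g+1$. Suppose $g\geq 2$.
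\begin{enumerate}
\item If $d=2g+2$, then MRP fails for $\Gamma$ if and only if $a$ is odd and $3\leq a\leq d-3$.
\item If $d\geq 2g+3$, then MRP fails for $\Gamma$ if and only if $3\leq a\leq d-3$. Thus it holds for exactly five residue classes of $\gamma$ modulo $d$.
\end{enumerate}
\end{cor}

Table \ref{tab} gives an example, in which MRP would predict $b_{3,3}=2$ and $b_{2,4}=0$.

\begin{table}[htp]
\begin{tabular}{|c||c|c|c|c|c|}
\hline
 & $1$ & $2$ & $3$ & $4$ & $5$\\
\hline\hline
row $3$ & $3$ & $8$ & $3$ & $0$ & $0$\\
\hline
row $4$ & $0$ & $1$ & $12$ & $13$ & $4$\\
\hline
\end{tabular}
\vskip 4pt
\caption{The last two rows for $24$ general points on any smooth nondegenerate curve of genus $2$ and degree $7$ in $\PP^5$.}\label{tab}
\end{table}

The independence from the curve contrasts with the behaviour of the upper rows, which detect the gonality of $C$. Lee, Li and Park \cite{LLP} have computed those rows for a general complex curve when $d\geq 4g-3$, by a different method and in terms of similar binomial sums. For such curves the whole Betti diagram of $\Gamma$ is therefore known.

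We now describe the proof. Let $L:=\OO_C(1)$ and let $Q_L$ be the dual of the kernel of the evaluation map $H^0(L)\otimes\OO_C\to L$. One has to compute $h^0(\bigwedge^iQ_L\otimes\xi)$ for a general line bundle $\xi$ of each degree. A reduced divisor $D$ of degree $i$ gives a map $\OO_C(D)\to\bigwedge^iQ_L$. These maps go back to Lazarsfeld \cite{L}, and they are the source of the counterexamples mentioned above. We prove that the sections they produce span $H^0(\bigwedge^iQ_L\otimes\xi)$. Such sections lift along the projection from a point of $C$, so the statement passes from $L(-x)$ to $L$, and we are reduced to $d=2g$.

In that case we show that $\binom{g}{i}$ secant planes, read off from a general fibre of a difference map, have linearly independent Pl\"ucker vectors. For the canonical series this follows from Riemann--Roch. We pass to all other line bundles by identifying the zero divisor of the relevant determinant on the Jacobian. The idea of comparing a degeneracy divisor with a difference variety through their classes comes from \cite{FMP} and \cite{B}, and the specialization to the canonical series is in the spirit of \cite{B}. We do not need the main theorems of those papers.

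\vskip 6pt
\noindent{\bf Curves that are not linearly normal.}
\vskip 4pt

\noindent For incomplete linear series we extend \cite[Theorem 1.1]{FL} below degree $2r$ as follows.

\begin{thm}\label{thm:proj}
Let $C\subseteq\PP^r$ be a general Brill--Noether curve of genus $g\geq1$ and degree $d=2r-m$, where $m\geq 1$. Then MRP holds for $\Gamma$ provided $\gamma$ avoids a set of at most
\[
(g-1)(m-1)+\gcd(m,r)-\gcd(m,r-g+1)\ \leq\ g(m-1)
\]
residue classes modulo $d$. If $gm<r$, then for every $\gamma$ there is at most one $p$ for which $b_{p+1,u-1}(\Gamma)\cdot b_{p,u}(\Gamma)\neq 0$.
\end{thm}

We also obtain upper bounds for general projections of an arbitrary curve embedded by an arbitrary line bundle, which give MRP when $d=2r-1$, and when $d=2r\geq 2g$ (Proposition \ref{prop:bound}).

It is natural to ask whether, for a general Brill--Noether curve, the necessary condition $(2r-d)g<r$ is also sufficient for MRP. Corollary \ref{cor:fail} shows that it is for linearly normal curves. Theorem \ref{thm:proj} shows that it is for $m=1$, and for $g=2$ and $r\equiv1 \pmod m$, which includes the extremal case $r=2m+1$. We have not settled the question for all projections, nor computed their Betti numbers in the positions left open by Theorem \ref{thm:proj}.

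\section{Syzygies of points on curves and secant sections}

Unless stated otherwise, curves are smooth, projective, connected and of genus $g\geq1$. If $V\subseteq H^0(C,L)$ has dimension $r+1$ and generates $L$, we define the rank $r$ bundle $M_V$ by
\[
0\longrightarrow M_V\longrightarrow V\otimes\OO_C\longrightarrow L\longrightarrow0 .
\]
For $V=H^0(L)$ we write $M_L:=M_V$ and $Q_L:=M_L^\vee$. A line bundle of degree at least $2g$ is nonspecial and globally generated, so $Q_L$ is then defined and has rank $\deg L-g$.

We use the following result, which is \cite[Theorem 1.2 and Proposition 1.6]{FMP}.

\begin{prop}\label{prop:fmp}
Let $C\subseteq\PP^r$ be embedded by $(L,V)$, and let $\Gamma$, $u$, $a$ be as in \eqref{eq:ua}. Then $b_{p,j}(\Gamma)=b_{p,j}(C)$ for $j\leq u-2$ and $b_{p,j}(\Gamma)=0$ for $j>u$. With $\eta:=L^{u}(-\Gamma)$ one has
\[
b_{p+1,u-1}(\Gamma)=h^0\Bigl(\bigwedge^pM_V\otimes\eta\Bigr)\quad\text{and}\quad b_{p,u}(\Gamma)=h^1\Bigl(\bigwedge^pM_V\otimes\eta\Bigr).
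\]
\end{prop}

Since $\gamma\geq g$, the line bundle $\eta$ is general among those with $\chi(\eta)=a$. By Riemann--Roch,
\begin{equation}\label{eq:chi}
\chi\Bigl(\bigwedge^pM_V\otimes\eta\Bigr)=\binom rp\Bigl(a-\frac{pd}{r}\Bigr).
\end{equation}

\subsection{Filtrations of kernel bundles}
The next lemma is a standard construction, compare \cite{L}.

\begin{lm}\label{lm:filt}
Let $V'\subseteq H^0(L')$ generate $L'$. Let $Z_1,\ldots,Z_n$ be pairwise disjoint nonzero reduced divisors, and put $Z:=\sum Z_j$ and $L:=L'(Z)$. Choose sections $v_j\in H^0(L'(Z_j))$ vanishing at no point of $Z_j$, and let $V\subseteq H^0(L)$ be spanned by $V'$ and $v_1,\ldots,v_n$. Then $\dim V=\dim V'+n$, the space $V$ generates $L$, and there is an exact sequence
\[
0\longrightarrow M_{V'}\longrightarrow M_V\longrightarrow\bigoplus_{j=1}^n\OO_C(-Z_j)\longrightarrow0 .
\]
In particular $\bigwedge^pM_V$ has a filtration with quotients $\bigwedge^{p-|I|}M_{V'}\bigl(-\sum_{j\in I}Z_j\bigr)$, for $I\subseteq\{1,\ldots,n\}$.
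\end{lm}

\begin{proof}
As sections of $L$, the elements of $V'$ vanish on $Z$, while $v_j$ vanishes on $Z-Z_j$ and nowhere on $Z_j$. Hence the map $(V/V')\otimes\OO_C\to L/L'$ is the direct sum of the surjections $\OO_C\to\OO_{Z_j}$. Now apply the snake lemma.
\end{proof}

\subsection{Secant sections}
For a line bundle $N$ and a point $x\in C$, let $\eps_x\in H^0(N)^\vee$ be the evaluation at $x$, defined up to a nonzero scalar. For a reduced divisor $D=x_1+\cdots+x_i$ we put
\[
\eps_D:=\eps_{x_1}\wedge\cdots\wedge\eps_{x_i}\in\bigwedge^iH^0(N)^\vee,
\]
with $\eps_0:=1$. If $D$ and $D'$ are reduced, then
\begin{equation}\label{eq:wedge}
h^0\bigl(N(-D-D')\bigr)>h^0(N)-\deg(D+D')\quad\Longrightarrow\quad\eps_D\wedge\eps_{D'}=0,
\end{equation}
because all the functionals involved vanish on $H^0(N(-D-D'))$.

Now let $L$ be globally generated. Then $Q_L$ is a quotient of $H^0(L)^\vee\otimes\OO_C$, and its fibre at $x$ is $H^0(L(-x))^\vee$. So $\eps_x$ defines a section of $Q_L$ vanishing at $x$, and $\eps_D$ defines a section of $\bigwedge^iQ_L$ vanishing on $D$.

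\begin{defi}
Let $\xi$ be a line bundle. A \emph{secant section} of $\bigwedge^iQ_L\otimes\xi$ is a section of the form $\sigma\cdot\eps_D$, where $D$ is a reduced divisor of degree $i$ and $\sigma$ is a rational section of $\xi$ with at most simple poles along $D$ and no other poles. We call $D$ its \emph{base}.
\end{defi}

\begin{lm}\label{lm:lift}
Suppose $\deg L\geq2g+1$. Let $x\in C$ and $L':=L(-x)$. For $i\geq 1$ there is an exact sequence
\begin{equation}\label{eq:proj}
0\longrightarrow\bigwedge^{i-1}Q_{L'}\otimes\xi(x)\xrightarrow{\ \eps_x\wedge\ }\bigwedge^iQ_L\otimes\xi\longrightarrow\bigwedge^iQ_{L'}\otimes\xi\longrightarrow0 .
\end{equation}
Let $D$ be a reduced divisor not containing $x$. A secant section of the first term with base $D$ maps to a secant section with base $D+x$. A secant section of the last term with base $D$ lifts to a secant section with base $D$.
\end{lm}

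\begin{proof}
Lemma \ref{lm:filt} with $Z=x$ gives, after dualizing, $0\to\OO_C(x)\to Q_L\to Q_{L'}\to0$. The first map is defined by $\eps_x$. The second is induced by the restriction $H^0(L)^\vee\to H^0(L')^\vee$, which sends $\eps_y$ to $\eps_y$ for $y\neq x$. Taking exterior powers gives \eqref{eq:proj}. The first map there sends $\sigma\cdot\eps_D$ to $\sigma\cdot\eps_x\wedge\eps_D$, and the second sends $\sigma\cdot\eps_D$ to $\sigma\cdot\eps_D$.
\end{proof}

\section{Difference varieties and line bundles of degree $2g$}

In this section we treat the case $d=2g$. We write $C_i$ for the $i$-th symmetric product of $C$, $\theta$ for the class of the theta divisor, and $\equiv$ for numerical equivalence.

\subsection{Fibres of the difference map}
For $i,j\geq0$ with $i+j\leq g$ consider
\[
\delta_{i,j}\colon C_i\times C_j\longrightarrow\Pic^{j-i}(C),\qquad (D,D')\longmapsto\OO_C(D'-D).
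\]
Its codifferential at $(D,D')$ is, up to signs, the restriction map $H^0(\omega_C)\to H^0(\omega_{C|D})\oplus H^0(\omega_{C|D'})$. This is surjective for a general pair. Hence $\delta_{i,j}$ is finite and \'etale over a dense open subset of its image, and a general fibre avoids any prescribed proper closed subset of $C_i\times C_j$. In particular, for every pair $(D,D')$ in a general fibre, the divisor $D+D'$ is reduced, imposes independent conditions on $H^0(\omega_C)$, and avoids any prescribed finite subset of $C$.

The following is well known, see \cite[Proposition 3.7]{FMP} for the divisor class.

\begin{lm}\label{lm:class}
Let $1\leq i\leq g$. The map $\delta_{i,g-i}$ is surjective of degree $\binom gi$, and the pushforward of $[C_{i-1}\times C_{g-i}]$ under $\delta_{i-1,g-i}$ is numerically equivalent to $\binom{g-1}{i-1}\theta$.
\end{lm}

\begin{proof}
Multiplication by $-1$ acts trivially on the $\ell$-adic cohomology of the Jacobian in even degrees. So the pushforward of $[C_i\times C_j]$ under $\delta_{i,j}$ has the same class as its pushforward under the sum map. The latter factors through a map of degree $\binom{i+j}{i}$ onto $C_{i+j}$. Finally, $C_g$ maps birationally onto $\Pic^g(C)$, and $C_{g-1}$ maps birationally onto the theta divisor.
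\end{proof}

\begin{lm}\label{lm:canonical}
Let $\{(D_\alpha,D'_\alpha)\}_\alpha$ be the fibre of $\delta_{i,j}$ over a general point of its image. Then the vectors $\eps_{D_\alpha}\in\bigwedge^iH^0(\omega_C)^\vee$ are linearly independent, and so are the vectors $\eps_{D'_\alpha}\in\bigwedge^jH^0(\omega_C)^\vee$.
\end{lm}

\begin{proof}
We have $\eps_{D_\alpha}\wedge\eps_{D'_\alpha}\neq0$, so it suffices to show that $\eps_{D_\alpha}\wedge\eps_{D'_\beta}=0$ for $\alpha\neq\beta$. The divisors $D_\alpha+D'_\beta$ and $D_\beta+D'_\alpha$ are linearly equivalent. If they were equal, then $D_\alpha\leq D_\beta$, because $D_\alpha$ and $D'_\alpha$ are disjoint, and this forces $\alpha=\beta$. Therefore $h^0(\OO_C(D_\alpha+D'_\beta))\geq2$. By Riemann--Roch $h^0(\omega_C(-D_\alpha-D'_\beta))>g-i-j$, and \eqref{eq:wedge} applies.
\end{proof}

If $y\in C$ is fixed, then $H^0(\omega_C(y))=H^0(\omega_C)$ and the divisors in a general fibre avoid $y$. So Lemma \ref{lm:canonical} also holds with $\omega_C$ replaced by the line bundle $\omega_C(y)$, which has degree $2g-1$. When $i+j=g$, it extends to \emph{every} line bundle of that degree.

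\begin{prop}\label{prop:key}
Let $1\leq i\leq g$ and let $N$ be any line bundle of degree $2g-1$. For a general $\xi\in\Pic^{g-2i}(C)$, with $\delta_{i,g-i}^{-1}(\xi)=\{(D_\alpha,D'_\alpha)\}_\alpha$, the vectors $\eps_{D_\alpha}$ form a basis of $\bigwedge^iH^0(N)^\vee$.
\end{prop}

\begin{proof}
We let $N$ vary in $P:=\Pic^{2g-1}(C)$. Let $\mathcal L$ be a Poincar\'e bundle on $C\times P$, normalized so that its restrictions $\mathcal L_x$ to the slices $\{x\}\times P$ are algebraically trivial. Its direct image $\mathcal E$ on $P$ is a bundle of rank $g$ with fibres $H^0(N)$, and $c_1(\mathcal E)\equiv-\theta$. Indeed, for distinct points $x_1,\ldots,x_g$, the determinant of $\mathcal E\to\bigoplus\mathcal L_{x_j}$ cuts out a translate of the theta divisor.

For a general $\xi$, the vectors $\eps_{D_\alpha}$ define a morphism
\[
\phi_\xi\colon\bigwedge^i\mathcal E\longrightarrow\bigoplus_\alpha\ \bigotimes_{x\in D_\alpha}\mathcal L_x .
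\]
By Lemma \ref{lm:class}, both sides have rank $\binom gi$. By Lemma \ref{lm:canonical}, $\phi_\xi$ is an isomorphism at the point $\omega_C(y)$. Hence $\det\phi_\xi$ defines an effective divisor
\[
Z_\xi\subseteq P,\qquad Z_\xi\equiv\binom{g-1}{i-1}\theta .
\]
Let $\Delta\subseteq\Pic^{g-2i+1}(C)$ be the image of $\delta_{i-1,g-i}$, which is an irreducible divisor. Let $\nu$ be the degree of $\delta_{i-1,g-i}$ onto $\Delta$, and let $\Delta_\xi\subseteq P$ be the translate of $\Delta$ by $\omega_C\otimes\xi^{-1}$.

\vskip 3pt
\emph{Claim:} For a general $\xi$ one has $Z_\xi=\nu\Delta_\xi$.
\vskip 3pt

Choose a dense open subset $\Delta^\circ\subseteq\Delta$ over which $\delta_{i-1,g-i}$ is finite and \'etale, with only reduced divisors in its fibres. For $\lambda\in\Delta^\circ$ denote the fibre by $\{(G_\beta,G'_\beta)\}_{\beta=1}^\nu$. Let $U\subseteq P\times\Delta^\circ$ be the set of pairs $(N,\lambda)$ such that the vectors
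\[
\eps_{G'_1},\ldots,\eps_{G'_\nu}\in\bigwedge^{g-i}H^0(N)^\vee
\]
are linearly independent. This set is open. It is nonempty by Lemma \ref{lm:canonical}, applied with $N=\omega_C(y)$. The map $(\xi,\lambda)\mapsto(\omega_C\otimes\xi^{-1}\otimes\lambda,\lambda)$ is an isomorphism from $\Pic^{g-2i}(C)\times\Delta^\circ$ onto the irreducible variety $P\times\Delta^\circ$. It follows that for a general $\xi$, and then a general $\lambda\in\Delta$, the line bundle $N:=\omega_C\otimes\xi^{-1}\otimes\lambda$ satisfies $(N,\lambda)\in U$.

For this $N$ and all $\alpha,\beta$, the relations $\xi=\OO_C(D'_\alpha-D_\alpha)$ and $\lambda=\OO_C(G'_\beta-G_\beta)$ give
\[
N(-D_\alpha-G'_\beta)\cong\omega_C(-D'_\alpha-G_\beta).
\]
The right hand side has a nonzero section, since $\deg(D'_\alpha+G_\beta)=g-1$. As $\deg(D_\alpha+G'_\beta)=g=h^0(N)$, we get $\eps_{D_\alpha}\wedge\eps_{G'_\beta}=0$ from \eqref{eq:wedge}. The wedge product
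\[
\bigwedge^iH^0(N)^\vee\times\bigwedge^{g-i}H^0(N)^\vee\longrightarrow\bigwedge^gH^0(N)^\vee
\]
is a perfect pairing, and the $\nu$ vectors $\eps_{G'_\beta}$ are independent. So the span of the $\eps_{D_\alpha}$ has codimension at least $\nu$.

Thus $\phi_\xi$ has corank at least $\nu$ at a general point of $\Delta_\xi$, and $\det\phi_\xi$ vanishes along $\Delta_\xi$ to order at least $\nu$. The divisor $Z_\xi-\nu\Delta_\xi$ is therefore effective. It is numerically trivial by Lemma \ref{lm:class}, so it is zero. This proves the claim.

Finally, fix an arbitrary $N\in P$. For a general $\xi$ the claim holds, and also $N\otimes\omega_C^{-1}\otimes\xi\notin\Delta$. Then $N\notin Z_\xi$, which is the assertion.
\end{proof}

\subsection{Kernel bundles of slope $-2$}

\begin{prop}\label{prop:base}
Let $L$ be any line bundle of degree $2g$, let $T\subseteq C$ be finite, and let $i\geq0$ and $e$ be integers. For a general $\xi\in\Pic^e(C)$ one has
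\[
h^0\Bigl(\bigwedge^iQ_L\otimes\xi\Bigr)=\binom gi\,(2i+e+1-g)_+,
\]
and this space is spanned by secant sections with base disjoint from $T$.
\end{prop}

\begin{proof}
The cases $i=0$ and $i>g$ are clear, so assume $1\leq i\leq g$. The bundle $W:=\bigwedge^iQ_L$ has rank $\binom gi$ and slope $2i$. Put $e_0:=g-1-2i$, so that $\chi(W\otimes\xi)=\binom gi(e-e_0)$. Let $h_e$ be the minimum of $h^1(W\otimes\xi)$ over $\xi\in\Pic^e(C)$, which is attained on a dense open set.

Fix $x\in C$ and take a general $\xi\in\Pic^{e_0+1}(C)$, with $\delta_{i,g-i}^{-1}(\xi)=\{(D_\alpha,D'_\alpha)\}_\alpha$. All these divisors avoid $T\cup\{x\}$. Let $\sigma_\alpha$ be a rational section of $\xi$ with divisor $D'_\alpha-D_\alpha$. The value at $x$ of the secant section $\sigma_\alpha\cdot\eps_{D_\alpha}$ is a nonzero multiple of $\eps_{D_\alpha}\in\bigwedge^iH^0(L(-x))^\vee$. By Proposition \ref{prop:key} for $N=L(-x)$, these values form a basis of the fibre. Hence $H^0(W\otimes\xi)$ surjects onto the fibre at $x$, which gives $h^1(W\otimes\xi(-x))=h^1(W\otimes\xi)$. So $h_{e_0}=h_{e_0+1}$.

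Suppose $h_{e_0}>0$, and let $\xi_0\in\Pic^{e_0}(C)$ attain this minimum. Choose a point $z$ at which some section of $\omega_C\otimes W^\vee\otimes\xi_0^{-1}$ does not vanish. By Serre duality $h^1(W\otimes\xi_0(z))<h_{e_0}$, a contradiction. Thus $W\otimes\xi_0$ has no cohomology for a general $\xi_0\in\Pic^{e_0}(C)$. Twisting down or up by effective divisors gives the stated dimension for every $e$.

It remains to prove the spanning statement for $e=e_0+n$ with $n\geq1$. If $n=1$, the $\binom gi$ independent secant sections found above form a basis. In general, fix distinct points $z_1,\ldots,z_n$ and write $\xi=\xi_0(z_1+\cdots+z_n)$. Then $\xi_0$ and each $\xi_0(z_j)$ are general. Since $W\otimes\xi_0$ has no cohomology, taking polar parts at the points $z_j$ shows that
\[
H^0(W\otimes\xi)=\bigoplus_{j=1}^nH^0\bigl(W\otimes\xi_0(z_j)\bigr).
\]
A secant section of $W\otimes\xi_0(z_j)$ is a secant section of $W\otimes\xi$ with the same base, so the case $n=1$ completes the proof.
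\end{proof}

\section{The proof of the formula for the Betti numbers}

We prove the following more precise form of Theorem \ref{thm:main}.

\begin{thm}\label{thm:secant}
Let $L$ be any line bundle of degree $2g+m$ with $m\geq0$, let $T\subseteq C$ be finite, and let $i\geq0$ and $e$ be integers. For a general $\xi\in\Pic^e(C)$ one has
\[
h^0\Bigl(\bigwedge^iQ_L\otimes\xi\Bigr)=\sum_{j=0}^g\binom gj\binom m{i-j}\,(i+j+e+1-g)_+,
\]
and this space is spanned by secant sections with base disjoint from $T$.
\end{thm}

\begin{proof}
We use induction on $m$. The case $m=0$ is Proposition \ref{prop:base} and the case $i=0$ is clear. Assume $m,i\geq1$, choose $x\notin T$, and put $L':=L(-x)$. We apply the induction hypothesis to the two outer terms of \eqref{eq:proj}, with the finite set $T\cup\{x\}$.

The sections of the last term are spanned by secant sections whose base avoids $T\cup\{x\}$. These lift by Lemma \ref{lm:lift}, so \eqref{eq:proj} stays exact on global sections. By the same lemma, the sections of the first term map into the span of secant sections whose base avoids $T$. This proves the spanning statement. Adding the dimensions of the outer terms gives
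\[
\sum_{j=0}^g\binom gj\left[\binom{m-1}{i-1-j}+\binom{m-1}{i-j}\right](i+j+e+1-g)_+,
\]
which is the stated formula.
\end{proof}

\begin{cor}\label{cor:M}
Let $L$ be any line bundle of degree $d=2g+m$ with $m\geq0$, let $a\in\mathbb Z$, and let $\eta$ be general with $\chi(\eta)=a$. Then
\[
h^0\Bigl(\bigwedge^pM_L\otimes\eta\Bigr)=\sum_{l}\binom gl\binom m{p-l}(a-p-l)_+,\qquad
h^1\Bigl(\bigwedge^pM_L\otimes\eta\Bigr)=\sum_{l}\binom gl\binom m{p-l}(p+l-a)_+ .
\]
\end{cor}

\begin{proof}
Here $r=g+m$, and we may assume $0\leq p\leq r$. We have $\bigwedge^pM_L\otimes\eta\cong\bigwedge^{r-p}Q_L\otimes\eta\otimes L^{-1}$. Apply Theorem \ref{thm:secant} with $i=r-p$ and $e+1-g=a-d$, and substitute $j=g-l$. This gives the first formula. The second follows from \eqref{eq:chi} and the identity
\[
\sum_l\binom gl\binom m{p-l}(a-p-l)=\binom rp\Bigl(a-p-\frac{pg}r\Bigr)=\binom rp\Bigl(a-\frac{pd}{r}\Bigr).\qedhere
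\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Combine Corollary \ref{cor:M} with Proposition \ref{prop:fmp}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fail}]
Put $m:=d-2g$. The coefficient $\binom gl\binom m{p-l}$ is nonzero exactly when $\max\{0,p-m\}\leq l\leq\min\{g,p\}$. So both sums in Theorem \ref{thm:main} are nonzero if and only if
\[
\max\Bigl\{\frac a2,\ a-g\Bigr\}<p<\min\Bigl\{a,\ \frac{a+m}2\Bigr\}.
\]
Such an integer $p$ exists if and only if
\[
\Bigl\lfloor\frac a2\Bigr\rfloor+1<a,\qquad a-g+1<a,\qquad a-g+1<\frac{a+m}2,\qquad\Bigl\lfloor\frac a2\Bigr\rfloor+1<\frac{a+m}2 .
\]
The first three inequalities say that $a\geq3$, $g\geq2$ and $a\leq d-3$. The last says that $m\geq2$ if $a$ is odd, and $m\geq3$ if $a$ is even.
\end{proof}

\section{The Minimal Resolution property for projected curves}

We now allow incomplete linear series and write $d=2r-m$. If $m\geq1$, then $L$ is nonspecial by Clifford's theorem. Hence $r\leq d-g$, which means $r\geq g+m$, and in particular $d>2g$.

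\subsection{Arbitrary curves}

\begin{prop}\label{prop:bound}
Let $m\geq0$ and $r\geq g+m$. Let $L$ be any line bundle of degree $d=2r-m$ on any curve $C$ of genus $g$, and let $V\subseteq H^0(L)$ be a general subspace of dimension $r+1$. For a general $\eta$ with $\chi(\eta)=a$ one has
\[
h^0\Bigl(\bigwedge^pM_V\otimes\eta\Bigr)\leq\sum_l\binom{r-m}l\binom m{p-l}(a-p-l)_+,
\]
and the same bound holds for $h^1$ with $(p+l-a)_+$ in place of $(a-p-l)_+$. In particular, if $m\leq1$ and $V$ embeds $C$, then MRP holds for $C$.
\end{prop}

\begin{proof}
By semicontinuity it suffices to find one generating subspace $V$ satisfying the bounds. Put $c:=r-m-g$ and choose disjoint reduced divisors $Z_1,\ldots,Z_c$ of degree $2$. Then $L':=L(-\sum Z_j)$ has degree $2g+m$. Let $V$ be given by Lemma \ref{lm:filt} with $V'=H^0(L')$, so that $\dim V=r+1$.

By Corollary \ref{cor:M}, a quotient of the filtration with $|I|=n$, twisted by $\eta$, has
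\[
h^0=\sum_l\binom gl\binom m{p-n-l}(a-p-n-l)_+ .
\]
Summing over $I$ and using Vandermonde's identity gives the bound for $h^0$. The argument for $h^1$ is the same. If $m\leq1$, only $l=p-1$ and $l=p$ can contribute, so one of the two bounds is zero.
\end{proof}

\subsection{General curves}
From now on $m\geq1$. We set
\[
r':=r-g+1\quad\text{and}\quad d':=d-2g+2=2r'-m,
\]
so that $2\leq r'<d'$. We use the following result of Farkas and Larson \cite[Theorem 5.1 and Lemma 6.1]{FL}, valid in every characteristic:
\begin{quote}
Let $(L',V')$ be a general linear series of degree $d'$ and dimension $r'$ on a general elliptic curve. For every $j$ and a general line bundle $\eta'$ of any given degree, $\bigwedge^jM_{V'}\otimes\eta'$ has $h^0\cdot h^1=0$.
\end{quote}

\begin{prop}\label{prop:vanish}
Let $(C,L,V)$ be a general Brill--Noether curve of degree $d=2r-m$. Let $\eta$ be general with $\chi(\eta)=a$, and put $t:=2p-a$. If $pm\leq tr'$ or $t\geq m$, then $H^0(\bigwedge^pM_V\otimes\eta)=0$.
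\end{prop}

\begin{proof}
Take $(L',V')$ as above on an elliptic curve $J$. Choose disjoint reduced divisors $Z_j=x_j+y_j$ on $J$ for $1\leq j\leq g-1$, and let $(L,V)$ be the series on $J$ given by Lemma \ref{lm:filt}. It has degree $d$ and dimension $r$. Let $\eta'$ be a general line bundle of degree $a$ on $J$. The filtration of $\bigwedge^pM_V\otimes\eta'$ has nonzero quotients of the form $\bigwedge^{p-l}M_{V'}\otimes\eta'(-\sum_{j\in I}Z_j)$, where $l=|I|$ and $p-l\leq r'$. Such a quotient has slope
\[
a-2l-(p-l)\frac{d'}{r'}=-t+\frac{(p-l)m}{r'}\leq-t+\min\Bigl\{\frac{pm}{r'},\ m\Bigr\}\leq0 .
\]
It therefore has no sections, and so
\begin{equation}\label{eq:J}
H^0\Bigl(J,\bigwedge^pM_V\otimes\eta'\Bigr)=0 .
\end{equation}

Let $X$ be the nodal curve of arithmetic genus $g$ obtained by identifying $x_j$ with $y_j$ for each $j$. Glue the fibres of $L$ at $x_j$ and $y_j$ so that the two values of $v_j$ agree. The elements of $V'$ and the other $v_i$ vanish at both points. Hence $V$ descends to a space of sections generating a line bundle $L_X$ of degree $d$ on $X$, whose kernel bundle $M_X$ pulls back to $M_V$.

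Put $\tilde\eta:=\eta'(x_1+\cdots+x_{g-1})$ and trivialize its fibres at the points $x_j$ and $y_j$. Nonzero gluing constants $s=(s_1,\ldots,s_{g-1})$ define a line bundle $\eta_s$ on $X$ with $\chi(\eta_s)=a$. The space $H^0(X,\bigwedge^pM_X\otimes\eta_s)$ is the kernel of the linear map
\[
\sigma\longmapsto\bigl(\sigma(x_j)-s_j\,\sigma(y_j)\bigr)_{1\leq j\leq g-1}
\]
on $H^0(J,\bigwedge^pM_V\otimes\tilde\eta)$. For $s=0$ this map is injective by \eqref{eq:J}, so it is injective for a general $s$.

Now smooth $X$ over a complete discrete valuation ring. The line bundles $L_X$ and $\eta_s$ extend to the family. The sections in $V$ extend too, because $d>2g-2$ gives $H^1(X,L_X)=0$. By semicontinuity the vanishing holds on the geometric generic fibre, which is a smooth curve of genus $g$. The quadruples $(C,L,V,\eta)$ with these numerical invariants form an irreducible family, again because $d>2g-2$. So the vanishing holds for the general one.
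\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:proj}]
Write $F(p,a):=\bigwedge^pM_V\otimes\eta$, where $\eta$ is general with $\chi(\eta)=a$. Serre duality and the isomorphism $\bigwedge^pM_V^\vee\cong\bigwedge^{r-p}M_V\otimes L$ give
\begin{equation}\label{eq:dual}
h^1\bigl(F(p,a)\bigr)=h^0\bigl(F(r-p,d-a)\bigr),\qquad \chi\bigl(F(p,a)\bigr)=-\chi\bigl(F(r-p,d-a)\bigr).
\end{equation}
Call a pair $(p,a)$ with $0\leq p\leq r$ \emph{exceptional} if $\chi(F(p,a))\leq0$ and $h^0(F(p,a))\neq0$. If $b_{p+1,u-1}(\Gamma)\cdot b_{p,u}(\Gamma)\neq0$, then one of $(p,a)$ and $(r-p,d-a)$ is exceptional, by Proposition \ref{prop:fmp} and \eqref{eq:dual}. So the number of values of $a$ for which MRP fails is at most twice the number of exceptional pairs.

With $t=2p-a$, the inequality $\chi(F(p,a))\leq0$ reads $pm\leq tr$. By Proposition \ref{prop:vanish}, an exceptional pair satisfies $tr'<pm\leq tr$ and $t\leq m-1$. The first of these conditions forces $t\geq1$. The number of exceptional pairs is thus at most
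\[
\sum_{t=1}^{m-1}\left(\Bigl\lfloor\frac{tr}m\Bigr\rfloor-\Bigl\lfloor\frac{tr'}m\Bigr\rfloor\right)=\frac{(g-1)(m-1)+\gcd(m,r)-\gcd(m,r')}2 .
\]
Here we used the identity $2\sum_{t=1}^{m-1}\lfloor tn/m\rfloor=(m-1)(n-1)+\gcd(m,n)-1$, which follows by pairing $t$ with $m-t$. This proves the first assertion, and also the second when $m=1$.

Finally, the inequality $pm\leq tr'$ is equivalent to $ar'\leq pd'$. By Proposition \ref{prop:vanish} and \eqref{eq:dual}, the product $b_{p+1,u-1}(\Gamma)\cdot b_{p,u}(\Gamma)$ can be nonzero only if
\[
r-\frac{(d-a)r'}{d'}<p<\frac{ar'}{d'} .
\]
This interval has length $(g-1)m/d'$. If $m\geq2$ and $gm<r$, then $r>2g$, and so
\[
d'=(r-m)+(r-2g+2)>(g-1)m .
\]
The interval then contains at most one integer.
\end{proof}

\begin{rem}
The proof of Theorem \ref{thm:secant} does not carry over to incomplete series, because secant sections no longer span. For example, on an elliptic curve with $\deg\xi=-1$, the bundle $M_V^\vee\otimes\xi$ has at least $d-r$ independent sections, but only one secant section up to scalars.
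\end{rem}

\end{document}
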